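# On the Existence of Bi-Affine Foliations for Bi-Hamiltonian Systems of Arbitrary Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bi-Lagrangian foliation is bi-affine if the two Hamiltonian structures induce the same Bott connection on its leaves. Santoprete proved that Magri-compatible symplectic forms have such a foliation when the recursion operator has the maximal number of independent eigenvalues. We remove all assumptions on the spectrum and show that, near generic points, every vector field that is Hamiltonian for both forms is tangent to a bi-affine foliation. The result extends to degenerate Poisson pencils that are analytic, or have real eigenvalues, or satisfy an involutivity condition. In these cases it strengthens Kozlov's local bi-integrability theorem. It holds for all smooth pencils in dimension at most seven, and we construct a smooth counterexample in dimension eight.

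*2020 Mathematics Subject Classification:* 70H06; 70G45; 37J35; 53D17

## 1 Introduction

Consider two symplectic forms $\omega_1,\omega_2$ on a manifold $M$ of dimension $2n$, with Poisson tensors $P_1=\omega_1^\sharp$, $P_2=\omega_2^\sharp$ and recursion operator $N=P_2P_1^{-1}$. The forms are *Magri-compatible* if $P_1+P_2$ is again a Poisson tensor [12, 13]. A different requirement, due to Fassò and Ratiu [4], concerns a fibration that is Lagrangian for both forms. Each form gives the fibers a flat connection, its Bott connection, and the fibration is *bi-affine* if the two connections agree. In that case one set of angle variables linearizes the flows of all the integrals with respect to both forms.

Santoprete [17] answered a question of Fassò and Ratiu by relating the two notions. If the forms are Magri-compatible and $N$ has $n$ distinct, functionally independent eigenvalues, then the level sets of the eigenvalues form a bi-affine foliation. He left the general case open. When the eigenvalues are multiple or constant they provide too few functions, so the foliation itself has to be found.

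Several results bear on this problem. The normal forms of Bolsinov, Konyaev and Matveev [2] allow eigenvalues to collide, provided that $n$ spectral invariants remain independent. Turiel classified compatible symplectic forms at generic points [20] and studied their models on cotangent bundles [19]. The fibers of these models are bi-affine, so for a pair of symplectic forms alone the existence of some local bi-affine foliation is implicit in his work. The models are not adapted to a given vector field, however. For degenerate pencils without eigenvalues, the Casimir functions give a bi-affine foliation [1, 5].

For a given system and an arbitrary pencil, the strongest result known to us is that of Kozlov [9, 10]: near generic points, the system is tangent to a bi-Lagrangian foliation. His construction applies Turiel's normal form on each reduced symplectic leaf and does not control the Bott connections. The resulting foliation need not be bi-affine (Example 6.1).

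We prove that, near generic points, **a bi-Hamiltonian system is tangent to a bi-affine foliation** (Theorem 5.1). For symplectic forms no further hypothesis is needed. For degenerate pencils we assume that the data are analytic, or that the eigenvalues are real, or that $\operatorname{im}P_1+\operatorname{im}P_2$ is involutive. This covers all smooth pencils in dimension at most seven. Some hypothesis is necessary: there is a smooth pencil on $\mathbb R^8$ that has a bi-Lagrangian foliation but has no bi-affine one on any open set (Theorem 6.3).

The foliations we obtain are local, and their leaves need not be compact as the definition in [4] requires. Example 6.2 shows that neither limitation can be removed in general. Corollary 5.5 gives a semi-global version.

The proof does not use Turiel's classification. We enlarge a family of integrals one function, or one conjugate pair, at a time. The new function must behave well across the reduced leaves as well as along them. The directions across the leaves generate a Lie algebra of vector fields, and we show that its isotropy part has a complete flag of ideals. The flag produces the new function.

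## 2 Poisson pencils and Bott connections

### 2.1 Bott connections

We regard a bivector as a map $P\colon T^*M\to TM$, with $(Y\wedge Y')\alpha=\alpha(Y)Y'-\alpha(Y')Y$, and put $\{f,g\}_P=(P\,df)g$. The Jacobi identity then reads $[P\,df,P\,dg]=P\,d\{f,g\}_P$. The symbol $\perp$ denotes the annihilator.

Let $P_1,P_2$ be compatible Poisson tensors, possibly degenerate. Their real linear combinations form a *pencil*, whose rank at a point is the largest rank of its members. This rank is locally constant on an open dense set. We therefore assume that it is a constant $2n$, and write $\dim M=2n+r$.

A member of rank $2n$ is *regular*. Locally we may change the basis of the pencil so that $P_1$ is regular. A number $\lambda\in\mathbb C$ is then an *eigenvalue* at a point if $P_2-\lambda P_1$ has rank less than $2n$ there.

A foliation with tangent distribution $L$ is *bi-Lagrangian* if its leaves have dimension $n$ and its local first integrals are in involution for both brackets. For regular $P$, the subspace $L^\perp$ is isotropic of the maximal dimension $n+r$. Hence $L^\perp\supset\ker P$ and $PL^\perp=L$. The fields $P\,df$, with $f$ a first integral, commute and span $L$, so they are parallel for a unique flat connection $\nabla^P$ on the leaves. A section of $L$ is parallel exactly when it commutes with all of them. For $P=\omega^\sharp$ this is the Bott connection $\nabla_YY'=\omega^\sharp\mathcal L_Y(\omega^\flat Y')$, see [17, Section 2].

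**Definition 2.1.** A bi-Lagrangian foliation is *bi-affine* if $\nabla^P$ is the same for all regular members $P$.

**Proposition 2.2.** *Let $P_1$ be regular, and let $b_1,\dots,b_{n+r}$ be independent first integrals of a bi-Lagrangian foliation. The following conditions are equivalent:*

1. *the foliation is bi-affine;*
2. *$[P_1df,P_2dg]=0$ for all first integrals $f,g$;*
3. *locally $P_2db_\alpha=\sum_\beta A_{\alpha\beta}P_1db_\beta$, where the $A_{\alpha\beta}$ are first integrals.*

*Proof.* Each $P_2dg$ is a section of $L$. Conditions 2 and 3 both say that these sections are parallel for $\nabla^{P_1}$. If they are, so is $P\,dg$ for every member $P$, which gives condition 1. For the converse, apply condition 1 to $P_1+\varepsilon P_2$, which is locally regular for small $\varepsilon$. ∎

**Definition 2.3.** A vector field $X$ is *bi-Hamiltonian* if $X=P_1dH_1=P_2dH_2$ for some functions $H_1,H_2$, and $X\in\operatorname{im}P$ wherever a member $P$ is regular.

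The last condition is automatic if $r=0$, or if $X$ is Hamiltonian for every member. It is necessary for $X$ to be tangent to a bi-Lagrangian foliation, as noted in [9].

### 2.2 Eigenvalues and complex distributions

To *shrink* a domain will mean to replace it by a nonempty open subset, which need not contain any prescribed point. Finitely many bundle maps can always be given constant rank by shrinking. Tensors are extended complex-linearly when needed.

The identity in the next lemma is known, see [9, Lemma 5.2]. We give a proof that also covers non-real eigenvalues.

**Lemma 2.4.** *Let $P_1$ be regular, and let $\lambda$ be a smooth complex function that is an eigenvalue at every point. Then $R=P_2-\lambda P_1$ satisfies $R\,d\lambda=0$ and the Jacobi identity.*

*Proof.* Put $R_t=P_2-tP_1$. Near each point of an open dense set we have $R_t^{\wedge n}=(t-\lambda)^\nu\Theta(t)$, where $\nu\geq1$ is constant, $\Theta$ is polynomial in $t$, and $\Theta(\lambda)\neq0$. For constant $t$ the field $Y_t=R_tdf$ preserves $R_t$. Therefore
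$$\nu\,Y_t(\lambda)\,\Theta(t)=(t-\lambda)\,\mathcal L_{Y_t}\Theta(t).$$
This is a polynomial identity in $t$. Evaluating it at a point $x$ with $t=\lambda(x)$ gives $(R\,df)\lambda=0$. Hence $R\,d\lambda=0$, everywhere by continuity. It follows that the Jacobiator of $R$ at $x$ equals that of $R_t$ for the constant $t=\lambda(x)$, and this vanishes. ∎

**Lemma 2.5.** *Let $\mathbb K=\mathbb R$ or $\mathbb C$, and let $\mathcal V\subset TM\otimes\mathbb K$ be an involutive subbundle. Suppose that $\mathbb K=\mathbb R$, or that all data are analytic, or that $\mathcal V+\overline{\mathcal V}$ is an involutive subbundle. Then, locally:*

1. *$\mathcal V^\perp$ is spanned by differentials of $\mathbb K$-valued functions;*
2. *every flat partial connection along $\mathcal V$ on a $\mathbb K$-vector bundle has a parallel frame.*

*Proof.* In the three cases, part 1 is respectively the Frobenius theorem, its holomorphic version applied to a complexification, and Nirenberg's complex Frobenius theorem [14].

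Part 2 is also known [16], and follows from part 1. Write $\nabla_v=v+\Gamma_v$ in a frame, with fiber coordinates $w$. The fields $v-(\Gamma_vw)\cdot\partial_w$, together with the $\partial_{\bar w}$ if $\mathbb K=\mathbb C$, span an involutive bundle satisfying the same hypothesis. It has first integrals $G$ for which $J=\partial G/\partial w|_{w=0}$ is invertible. Differentiating their equations in $w$ gives $v(J)=J\Gamma_v$, so the columns of $J^{-1}$ are parallel. ∎

Our results will assume one of the following conditions.

- **(a)** The manifold, the pencil and all other given data are real analytic.
- **(b)** All eigenvalues are real.
- **(c)** The distribution $\Sigma=\operatorname{im}P_1+\operatorname{im}P_2$ is involutive wherever its rank is locally constant.

In case (a), all functions constructed in Sections 3–5 are analytic.

## 3 Lenard families

In this section and the next, $P_1$ is regular.

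**Definition 3.1.** Let $b=(b_1,\dots,b_m)$ be real functions whose differentials form a frame of a subbundle $\Delta\subset T^*M$. Call a function *basic* if it is locally a function of $b$. We say that $b$ is a *Lenard family* if

- (L1) $\{b_\alpha,b_\beta\}_1=0$;
- (L2) $\ker P_1\subset\Delta$;
- (L3) $P_2db_\alpha=\sum_\beta A_{\alpha\beta}P_1db_\beta$ with basic coefficients $A_{\alpha\beta}$.

The family is *complete* if $m=n+r$.

The matrix $A$ is a control matrix in the sense of [3]. The essential requirement is that it be basic. A Lenard family is in involution for both brackets, so by Proposition 2.2 the level sets of a complete one form a bi-affine foliation.

**Proposition 3.2.** *Let $X$ be bi-Hamiltonian. After shrinking, there is a Lenard family with $X=P_1dF$ for some basic function $F$.*

*Proof.* We use the Lenard–Magri scheme. View $P_1-\varepsilon P_2$ as a Poisson tensor on $M\times\mathbb R$. It has constant rank near a point $(x,0)$, and its leaves there are the level sets of $\varepsilon$ and of $r$ further functions $C^a(x,\varepsilon)$. The field $X$ preserves this tensor and is tangent to its leaves. The Poincaré lemma with parameters gives $X=(P_1-\varepsilon P_2)\,dF(x,\varepsilon)$.

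The Taylor coefficients in $\varepsilon$ of $C^a$ and of $F$ form sequences $(f_j)_{j\geq0}$ satisfying
$$P_1df_{j+1}=P_2df_j .$$
Moreover, the $dC^a_0$ span $\ker P_1$, and $P_1dF_0=X$.

For two such sequences, $\{f_{i+1},g_j\}_1=\{f_i,g_j\}_2=\{f_i,g_{j+1}\}_1$. Thus $\{f_i,g_j\}_1$ depends only on $i+j$. It vanishes if $f_0$ is a Casimir of $P_1$, and it vanishes by skew-symmetry if $f=g$. So all the coefficients are in involution.

Shrink so that their differentials span a bundle of constant rank, with a frame $db_1,\dots,db_m$ chosen among them. Every coefficient is then basic, and the recursion gives (L3). ∎

Fix a Lenard family and put $k=m-r$. After a local change of the variables $b$, we may suppose that $b_{k+1},\dots,b_m$ are Casimirs of $P_1$. The indices $i,j,l$ run from $1$ to $k$. The fields $X_i=P_1db_i$ are independent and commute. Choose coordinates $(\theta,b,y)$ with $X_i=\partial/\partial\theta_i$, and set
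$$D=\operatorname{span}(X_i)=P_1\Delta,\qquad V=\Delta^\perp .$$
Then $D\subset V\subset\operatorname{im}P_1$. Both Poisson tensors map $\Delta$ into $D$, and hence map $D^\perp$ into $V$.

On the space $B$ of the variables $b$, put $\partial_\alpha=\partial/\partial b_\alpha$ and $A_i=\sum_\alpha A_{\alpha i}\partial_\alpha$. For basic $f$,
$$P_1df=\sum_i(\partial_if)X_i,\qquad P_2df=\sum_i(A_if)X_i. \tag{3.1}$$

**Lemma 3.3.** *Let $c_{ij}^l=\partial_iA_{lj}-\partial_jA_{li}$. For every function $f$ and every constant $t$,*
$$[X_l,P_2df]=P_2\,d(X_lf)-\sum_{i,j}c_{ij}^l\,(X_if)\,X_j, \tag{3.2}$$
$$[A_i-t\partial_i,\,A_j-t\partial_j]=\sum_lc_{ij}^l\,(A_l-t\partial_l). \tag{3.3}$$
*In particular, the brackets of functions independent of $\theta$ are independent of $\theta$, and $X_l\{\theta_i,\theta_j\}_2=-c_{ij}^l$.*

*Proof.* Compatibility gives
$$[X_l,P_2df]+[P_2db_l,P_1df]=P_1d\{b_l,f\}_2+P_2\,d(X_lf).$$
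By (3.1),
$$[P_2db_l,P_1df]=\sum_iA_{li}P_1d(X_if)+\sum_{i,j}(\partial_iA_{lj})(X_if)X_j,$$
$$P_1d\{b_l,f\}_2=\sum_iA_{li}P_1d(X_if)+\sum_{i,j}(\partial_jA_{li})(X_if)X_j.$$
This proves (3.2). Since $X_l$ preserves $P_1$, the assertions about brackets follow.

Let $R_t=P_2-tP_1$. By (3.1), the field $-R_td\theta_i$ projects to $A_i-t\partial_i$. Moreover,
$$d\{\theta_i,\theta_j\}_{R_t}+\sum_lc_{ij}^l\,d\theta_l\in D^\perp,\qquad R_tD^\perp\subset V.$$
Projecting the identity $[R_td\theta_i,R_td\theta_j]=R_td\{\theta_i,\theta_j\}_{R_t}$ to $B$ gives (3.3). ∎

The Poisson tensors induce maps $\widetilde P_1,\widetilde P_2\colon D^\perp/\Delta\to V/D$ between bundles of rank $2(n-k)$. By (L2), $\widetilde P_1$ is invertible. This is the reduced pencil used in [9, 21].

**Lemma 3.4.** *The roots of $\det(\widetilde P_2-t\widetilde P_1)$ do not depend on $\theta$, and they are eigenvalues of the original pencil.*

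*Proof.* The matrices of the two maps consist of brackets of the coordinates $y$. These do not depend on $\theta$ by Lemma 3.3.

Suppose that $R_t$ has rank $2n$ at a point, where $t\in\mathbb C$. Since $R_t\Delta\subset D$ and $\dim\Delta-\dim D=r$, we get $\ker R_t\subset\Delta$ and $R_t\Delta=D$. Therefore $R_t\xi\in D$ implies $\xi\in\Delta$, and $t$ is not a root. ∎

## 4 The Lie algebra attached to an eigenvalue

Keep the Lenard family of Section 3, and let $\lambda$ be an eigenvalue that is a basic function. We suppose that $\lambda$ is either everywhere real or nowhere real, and put $\mathbb K=\mathbb R$ or $\mathbb C$ accordingly. Let $\mathcal O$ be the ring of $\mathbb K$-valued functions on $B$.

Introduce an indeterminate $t$ and put $z=t-\lambda$, so that $\mathcal O[t]=\mathcal O[z]$. Regard $\hat e_i=A_i-t\partial_i$ as derivations of this ring that annihilate $t$. Lemma 2.4 and (3.1) give $A_i\lambda=\lambda\,\partial_i\lambda$, and hence
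$$\hat e_i(z)=z\,\partial_i\lambda. \tag{4.1}$$

Let $\hat E$ be the $\mathcal O[z]$-module generated by the $\hat e_i$. It is free, as one sees from the highest power of $t$. It is a Lie algebra by (3.3), and $z\hat E$ is an ideal by (4.1). Thus
$$E=\hat E/z\hat E$$
is a Lie algebra and a free $\mathcal O$-module, with a basis $e_i$ satisfying $[e_i,e_j]=\sum_lc_{ij}^le_l$. It is a variant of the Lie algebroid of a Nijenhuis operator [8].

Define $\mathcal O$-linear maps $\rho$ and $\epsilon$ on $E$ by
$$\rho(e_i)=A_i-\lambda\partial_i,\qquad \epsilon(e_i)=\partial_i\lambda.$$
A lift $\hat e$ of $e$ acts on $\mathcal O$ as $\rho(e)$ modulo $z$, and $\hat e(z)\equiv\epsilon(e)z$ modulo $z^2$. Consequently $\rho$ preserves brackets, and
$$[e,fe']=f[e,e']+(\rho(e)f)\,e',\qquad \epsilon([e,e'])=\rho(e)\epsilon(e')-\rho(e')\epsilon(e). \tag{4.2}$$
In particular, $K=\ker\rho$ is an ideal on which the bracket is $\mathcal O$-bilinear.

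**Proposition 4.1.** *Assume (a), (b) or (c). After shrinking, $\rho$ has constant rank and $K$ has a frame $\kappa_1,\dots,\kappa_s$ such that*
$$[E,\kappa_a]\subset\mathcal O\kappa_1+\dots+\mathcal O\kappa_a\qquad(1\le a\le s).$$

*Proof.* (1) *A filtration.* Let $\mathfrak d^p$ be the space of derivations $\delta$ of $\mathcal O[z]$ with $\delta(z^q\mathcal O[z])\subset z^{p+q}\mathcal O[z]$ for all $q\ge0$. Then $[\mathfrak d^p,\mathfrak d^q]\subset\mathfrak d^{p+q}$ and $\hat E\subset\mathfrak d^0$. Let $F^p$ be the image of $\hat E\cap\mathfrak d^p$ in $E$. We have
$$F^0=E,\qquad F^1=K\cap\ker\epsilon,\qquad [F^p,F^q]\subset F^{p+q}.$$

The condition $\sum_iu_i(z)\hat e_i\in\mathfrak d^p$ is a system of linear algebraic equations, with coefficients in $\mathcal O$, for the first $p$ coefficients of the polynomials $u_i$. After shrinking, $K$ and $F^1,\dots,F^k$ are therefore modules of sections of subbundles.

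We also have $F^{k+1}=0$. Indeed, apply an element $\sum_iu_i\hat e_i\in\mathfrak d^{k+1}$ to $b_1,\dots,b_k$. This gives $(A'-tI)u\equiv0$ modulo $z^{k+1}$, where $A'=(A_{li})_{l,i\le k}$. Hence $\det(A'-tI)\,u\equiv0$ modulo $z^{k+1}$. At each point the determinant is a nonzero polynomial of degree $k$ in $z$, so $u$ vanishes at $z=0$.

(2) *The action of $K$.* We claim that
$$[\kappa,\phi]\equiv p\,\epsilon(\kappa)\,\phi \pmod{F^{p+1}}\qquad(\kappa\in K,\ \phi\in F^p,\ p\geq1). \tag{4.3}$$
This is clear for $\kappa\in F^1$. If $K\neq F^1$, choose $\kappa_*\in K$ with $\epsilon(\kappa_*)=1$, so that $K=\mathcal O\kappa_*\oplus F^1$. A lift of $\kappa_*$ differs from $z\,\partial/\partial z$ by an element of $\mathfrak d^1$. For $\delta\in\mathfrak d^p$ we have $[z\,\partial/\partial z,\delta]-p\delta\in\mathfrak d^{p+1}$. This proves (4.3) for $\kappa_*$, and bilinearity gives the general case.

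(3) *A flat connection.* For $p\geq1$, define a partial connection on $F^p/F^{p+1}$ along $\rho(E)$ by
$$\nabla_{\rho(e)}\phi=[e,\phi]-p\,\epsilon(e)\,\phi .$$
The right side is $\mathcal O$-linear in $e$ because $\rho(\phi)=0$. It depends only on $\rho(e)$ by (4.3). The connection is flat by the Jacobi identity and (4.2).

Lemma 2.5 applies to $\rho(E)$. This needs checking only in case (c) with $\lambda$ non-real. Then $\rho(E)+\overline{\rho(E)}$ is the complex span of the $A_i$ and $\partial_i$. The real span of these fields is the projection of $\Sigma$ to $B$. Since $\Sigma\supset V$, it is an involutive subbundle wherever $\Sigma$ is one.

Thus each $F^p/F^{p+1}$ has a parallel frame. Any lift $\phi$ of a parallel section satisfies $[E,\phi]\subset\mathcal O\phi+F^{p+1}$. List lifts of these frames in the order $p=k,k-1,\dots,1$, and append $\kappa_*$ if it is present. This is the required frame. ∎

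## 5 From Magri compatibility to bi-affine foliations

We can now state the main result.

**Theorem 5.1.** *Let $P_1,P_2$ be compatible Poisson tensors satisfying (a), (b) or (c), and let $X$ be a bi-Hamiltonian vector field, possibly zero. Every point of an open dense subset of $M$ has a neighborhood with a bi-affine bi-Lagrangian foliation such that $X$ is tangent to the leaves and parallel along them.*

It follows at once from Proposition 3.2 and the next theorem, which is a bi-affine analogue of the Carathéodory–Jacobi–Lie theorem.

**Theorem 5.2.** *Assume (a), (b) or (c), and let $P_1$ be regular. Near every point of an open dense subset of its domain, a Lenard family can be extended to a complete Lenard family.*

Symplectic forms satisfy (c), since $\Sigma=TM$. We therefore obtain the following statement for an arbitrary recursion operator.

**Corollary 5.3.** *Let $\omega_1,\omega_2$ be smooth Magri-compatible symplectic forms, and let $X$ be Hamiltonian for both. Near every point of an open dense set, $X$ is tangent to a bi-Lagrangian foliation on which the Bott connections of $\omega_1$ and $\omega_2$ coincide.*

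*Proof of Theorem 5.2.* It suffices to show that an incomplete Lenard family can be enlarged after shrinking. Repeating this inside an arbitrary open set shows that the points near which a complete extension exists are dense. They form an open set by definition.

(1) *Reduction to one function.* Since $k<n$, the polynomial in Lemma 3.4 has a root. After shrinking, we can choose a smooth root $\lambda$ that is everywhere real or nowhere real. Put $\mathbb K=\mathbb R$ or $\mathbb C$ accordingly, tensor all bundles with $\mathbb K$, and set $R=P_2-\lambda P_1$. By Lemmas 3.4 and 2.4, $X_i\lambda=0$, $R\,d\lambda=0$, and $R$ satisfies the Jacobi identity.

We shall find $\mathbb K$-valued functions $g$ and $a_i$ with
$$X_ig=0,\qquad dg\notin\Delta,\qquad R\,dg=\sum_ia_iX_i,\qquad d\lambda,\ da_i\in\Delta+\mathbb K\,dg. \tag{5.1}$$
If $\lambda$ is real, (5.1) says that $(b,g)$ is a Lenard family.

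If $\lambda$ is not real, the classes of $dg$ and $d\bar g$ in $D^\perp/\Delta$ are eigenvectors of $\widetilde P_1^{-1}\widetilde P_2$ for the distinct eigenvalues $\lambda$ and $\bar\lambda$. They are therefore independent. Moreover, (5.1) and its conjugate give
$$\lambda\{g,\bar g\}_1=\{g,\bar g\}_2=\bar\lambda\{g,\bar g\}_1,$$
so $\{g,\bar g\}_1=0$. Taking real and imaginary parts in (5.1) shows that $(b,\operatorname{Re}g,\operatorname{Im}g)$ is a Lenard family.

If $d\lambda\notin\Delta$ at some point, we shrink and take $g=\lambda$, $a_i=0$. From now on we assume that $\lambda$ is basic, so that Section 4 applies.

(2) *An action of $E$.* Put
$$W=D+R(D^\perp)\subset V,\qquad Z_i=-R\,d\theta_i .$$
The quotient $W/D$ is the image of $\widetilde P_2-\lambda\widetilde P_1$, so $W\neq V$ at every point. We shrink so that $W$ has constant rank. It is spanned by the $X_l$ and by the fields $R\,dh$ with $h$ independent of $\theta$.

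Since $X_l$ preserves $P_1$ and $\lambda$, formula (3.2) holds with $R$ in place of $P_2$. For $h,h'$ independent of $\theta$, it gives the following facts:

- $[X_l,R\,dh]=0$ and $[X_l,Z_i]\in D$;
- $\{h,h'\}_R$ and $\{\theta_i,h\}_R$ are independent of $\theta$;
- $X_l\{\theta_i,\theta_j\}_R=-c_{ij}^l$.

Together with the Jacobi identity for $R$, these facts imply
$$[W,W]\subset W,\qquad [Z_i,W]\subset W,\qquad [Z_i,Z_j]\equiv\sum_lc_{ij}^lZ_l\pmod W .$$

For $e=\sum_iu_ie_i\in E$, put $Z_e=\sum_iu_iZ_i$. This field projects to $\rho(e)$ on $B$, while $W$ annihilates basic functions. Hence
$$[Z_e,W]\subset W,\qquad [Z_e,Z_{e'}]\equiv Z_{[e,e']}\pmod W. \tag{5.2}$$

(3) *Invariant distributions.* Take the frame of Proposition 4.1 and define
$$W_a=W+\operatorname{span}(Z_{\kappa_1},\dots,Z_{\kappa_a}),\qquad \mathcal W=W+\operatorname{span}(Z_1,\dots,Z_k)=D+\operatorname{im}R .$$
Shrink so that all these distributions have constant rank. Then
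$$W=W_0\subset W_1\subset\dots\subset W_s=\mathcal W\cap V,$$
and the rank increases by at most one at each step. By (5.2) and Proposition 4.1, $\mathcal W$ and all the $W_a$ are involutive, and
$$[Z_i,W_a]\subset W_a. \tag{5.3}$$

Lemma 2.5 applies to each of them. Indeed, if $\lambda$ is not real, then $W_a+\overline{W_a}=V$ because $\widetilde P_1$ is onto, and $\mathcal W+\overline{\mathcal W}=\Sigma$.

(4) *Choice of $g$.* Suppose first that $W_s\neq V$. Then $V\not\subset\mathcal W$, so after shrinking $\mathcal W$ has a first integral $g$ with $dg\notin\Delta$. It satisfies $X_ig=0$ and $R\,dg=0$, and (5.1) holds.

Suppose instead that $W_s=V$. Since $W_0\ne V$, some $W_a$ has corank one in $V$. Choose $g$ with $W_a^\perp=\Delta\oplus\mathbb K\,dg$. As $dg$ annihilates $D$ and $R(D^\perp)$, we have $X_ig=0$ and $R\,dg\in D$. Thus
$$R\,dg=\sum_ia_iX_i,\qquad a_i=\langle d\theta_i,R\,dg\rangle=Z_ig .$$
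For a section $Y$ of $W_a$, relation (5.3) gives
$$Ya_i=Z_i(Yg)+[Y,Z_i]g=0.$$
Therefore $da_i\in\Delta+\mathbb K\,dg$, which completes the proof of (5.1). ∎

In low dimension the hypotheses can be dropped.

**Corollary 5.4.** *The conclusion of Theorem 5.1 holds for every smooth pencil with $r\le1$, and for every smooth pencil with $\dim M\le7$.*

*Proof.* Shrink so that $P_1$ is regular and $\Sigma$ has constant rank. If $\Sigma=TM$ or $\Sigma=\operatorname{im}P_1$, then (c) holds. This covers $r\le1$.

Otherwise $0\neq\ker P_1\cap\ker P_2\neq\ker P_1$. By the Jordan–Kronecker theorem [18], a pair of complex skew forms is a direct sum of $r$ Kronecker blocks of odd size and of Jordan blocks of even size, with at least one Jordan block for each eigenvalue. The common kernel is spanned by the blocks of size one. So there are Kronecker blocks of size one and of size at least three. A non-real eigenvalue and its conjugate would add at least four dimensions, making $\dim M\ge8$. Hence (b) holds. ∎

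The construction is also global along the leaves of $D$. In superintegrable problems these may be isotropic tori.

**Corollary 5.5.** *In Theorem 5.2, suppose that the leaves of $D=P_1\Delta$ are the connected fibers of a surjective submersion $\pi\colon M\to Q$. Then every point of an open dense subset of $Q$ has a neighborhood $O$ such that a complete extension exists on all of $\pi^{-1}(O)$.*

*Proof.* Take a complete extension on a small open set $U$. Its functions and its control matrix are constant along $D$. After shrinking, they are pull-backs from $O=\pi(U)$, and so they extend to $\pi^{-1}(O)$. By (3.2), both sides of (L1) and (L3) are invariant under the local flows of the $X_l$. These identities therefore propagate along the connected fibers. ∎

**Remark 5.6.** For symplectic forms, the functions $I_j=\frac1j\operatorname{Tr}N^j$ satisfy $P_2dI_j=P_1dI_{j+1}$ [13]. Where their differentials span a bundle of constant rank $k$, the first $k$ of them form a Lenard family. If $k=n$, this family is already complete, which is the theorem of [17]. Theorem 5.2 and Corollary 5.5 treat all $k<n$ as well.

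**Remark 5.7.** For a complete family, the coordinates $(\theta,b)$ of Section 3 are common action-angle type coordinates. By Lemma 3.3, all brackets of the coordinates are basic, except that
$$\{\theta_i,\theta_j\}_2=\sigma_{ij}(b)-\sum_lc_{ij}^l(b)\,\theta_l$$
for some basic functions $\sigma_{ij}$. The flow of every basic function, for every member of the pencil, is linear in the same variables $\theta$.

## 6 Limits of the implication

### 6.1 Two elementary examples

**Example 6.1.** A bi-Lagrangian foliation need not be bi-affine, even if its leaves are compact and the eigenvalues are constant. On $T^*\mathbb T^2$ take
$$P_1=\partial_{p_1}\wedge\partial_{q_1}+\partial_{p_2}\wedge\partial_{q_2},\qquad P_2=\partial_{p_1}\wedge\partial_{q_1}+2\,\partial_{p_2}\wedge\partial_{q_2}.$$
The functions $p_2$ and $f=p_1-p_2\sin q_1$ define a bi-Lagrangian torus fibration, tangent to the bi-Hamiltonian field $\partial_{q_2}$. However, $[P_1df,P_2df]=-\cos q_1\,\partial_{q_2}\ne0$.

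**Example 6.2.** On a surface, a nondegenerate tensor $P_1$ is compatible with $P_2=\lambda P_1$ for every function $\lambda>0$. By Proposition 2.2, a foliation by curves is bi-affine exactly when $\lambda$ is constant on its leaves. No such foliation exists near a strict local maximum of $\lambda$, so Theorem 5.1 cannot hold at every point. For $\lambda=2+\sin q$ on $T^*S^1$, no bi-affine foliation has a compact leaf.

### 6.2 A smooth counterexample in dimension eight

**Theorem 6.3.** *There is a smooth Poisson pencil on $\mathbb R^8$, of rank six and with eigenvalues $\pm i$, that has a global bi-Lagrangian foliation but has no bi-affine foliation on any nonempty open set.*

The obstruction comes from Lewy's operator [11], which Turiel [21] used to obstruct smooth product decompositions of pencils. We adapt the perturbation method of Nirenberg [15] and the category argument of Jacobowitz and Trèves [6, 7].

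On $\mathbb H=\mathbb C\times\mathbb R$, with coordinates $(\zeta,s)$, put
$$T=\partial_{\bar\zeta}-i\zeta\,\partial_s,\qquad \tau=s+i|\zeta|^2 .$$
Let $\mathbb D_j$ be the closed disc with center $2^{-j}i$ and radius $2^{-j-2}$. The sets $S_j=\tau^{-1}(\mathbb D_j)$ are disjoint solid tori converging to the origin. The next lemma is due to Lewy and Nirenberg.

**Lemma 6.4.** *If $u$ is of class $C^1$ near $0\in\mathbb H$ and $Tu=0$ outside $\bigcup_jS_j$, then $\int_{S_j}Tu=0$ for all large $j$.*

*Proof.* On a small upper half-disc whose boundary meets no $\mathbb D_j$, define
$$U(s+i\varrho)=\oint_{|\zeta|^2=\varrho}u(\zeta,s)\,d\zeta .$$
With $\zeta=\sqrt\varrho\,e^{i\varphi}$, Stokes' theorem gives $\partial_\varrho U=i\int_0^{2\pi}\partial_{\bar\zeta}u\,d\varphi$. Hence
$$(\partial_s+i\partial_\varrho)U=-\int_0^{2\pi}Tu\,d\varphi .$$
So $U$ is holomorphic on the complement of the discs, which is connected. It extends continuously by zero to the real axis, and by Schwarz reflection it vanishes on that complement. Thus $U=0$ on $\partial\mathbb D_j$. Integrating the last identity over $\mathbb D_j$ proves the lemma. ∎

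*Proof of Theorem 6.3.* (1) *The pencils.* Let $w_1,w_2$ be coordinates on $\mathbb C^2$, and let $\mathfrak g$ be the space of holomorphic affine vector fields of divergence zero. For a smooth map $\xi\colon\mathbb H\to\mathfrak g$, write
$$Z=T+\xi=Y_2-iY_1,$$
where $Y_1,Y_2$ are real vector fields on $\mathbb H\times\mathbb C^2$. Put $\Lambda=\partial_{w_1}\wedge\partial_{w_2}$. On $M=\mathbb H\times\mathbb C^2\times\mathbb R$, with last coordinate $\theta$, define
$$P_1=\Lambda+\bar\Lambda+Y_1\wedge\partial_\theta,\qquad P_2=i\Lambda-i\bar\Lambda+Y_2\wedge\partial_\theta .$$

The field $Z$ preserves $\Lambda$ and $\bar\Lambda$, and hence so do $Y_1$ and $Y_2$. They also commute with $\partial_\theta$, so every linear combination of $P_1$ and $P_2$ is Poisson. The projections of $Y_1,Y_2$ to $\mathbb H$ are independent. Thus every nonzero real combination has rank six, and the eigenvalues are $\pm i$. The level sets of $(\zeta,s,w_1)$ form a bi-Lagrangian foliation.

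(2) *A bi-affine foliation gives an invariant line field.* Suppose that $L$ is bi-affine on some open set. Since $L\subset\operatorname{im}P_1\cap\operatorname{im}P_2$, all functions on $\mathbb H$ are first integrals. Put
$$R=P_2-iP_1=-2i\bar\Lambda+Z\wedge\partial_\theta .$$
Then $\partial_\theta=R\,d\bar\zeta$ is a parallel section of $L$. In particular, first integrals do not depend on $\theta$.

Choose two more real first integrals $f,g$ whose differentials are independent along $\mathbb C^2$. We have $\bar\Lambda\,df\neq0$ because $f$ is real, and $\bar\Lambda(df,dg)=0$ because $\{f,g\}_R=0$. So there is a function $\mu$ for which $\eta=dg-\mu\,df$ annihilates $\partial_{\bar w_1}$ and $\partial_{\bar w_2}$. Then
$$R\,dg=\mu\,R\,df+\eta(Z)\,\partial_\theta .$$
The three vector fields in this formula are parallel, and the last two are independent. Hence $\mu$ and $\eta(Z)$ are constant along the leaves.

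The field $v=\Lambda\,df$ is a combination of $\bar R\,df$ and $\partial_\theta$, so it is a nonvanishing section of $L\otimes\mathbb C$. It spans the kernel $\ell$ of $\eta$ in $\operatorname{span}(\partial_{w_1},\partial_{w_2})$, and $\mathbf i_vd\eta=0$. For $Y=Z$, $\partial_{\bar w_1}$ or $\partial_{\bar w_2}$ we get
$$\eta([Y,v])=Y\eta(v)-v\eta(Y)-d\eta(Y,v)=0.$$
Since $[Y,v]$ is a combination of $\partial_{w_1}$ and $\partial_{w_2}$, it lies in $\ell$. Thus the line field $\ell$ is holomorphic in $w$ and invariant under $Z$.

After exchanging $w_1$ and $w_2$ if necessary, we may rescale $v$ locally to $\partial_{w_1}+u\,\partial_{w_2}$. Then $u$ is holomorphic in $w$. Writing $\xi=\xi^1\partial_{w_1}+\xi^2\partial_{w_2}$, invariance under $Z$ becomes
$$Tu+Q_\xi(u)=0,\qquad Q_\xi(u)=\xi(u)-v(\xi^2)+u\,v(\xi^1). \tag{6.1}$$

(3) *A category argument.* Let $O\subset\mathbb H\times\mathbb C^2$ be a ball with rational center and radius, and let $C\in\mathbb N$. Let $\mathcal X(O,C)$ be the set of $\xi\in C^\infty(\mathbb H,\mathfrak g)$ for which (6.1) has a solution on $O$ that is holomorphic in $w$ and has $C^{1,1}$ norm at most $C$. This set is closed by the Arzelà–Ascoli theorem.

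We show below that it has empty interior. The same then holds with $w_1,w_2$ exchanged. By Baire's theorem some $\xi$ lies in none of these countably many sets, and by step (2) its pencil has no local bi-affine foliation.

(4) *The perturbation.* Polynomial maps are dense in $C^\infty(\mathbb H,\mathfrak g)$. It therefore suffices to approximate a polynomial map $\xi_0$ by maps outside $\mathcal X(O,C)$.

Fix a point of $O$ lying over $(\zeta_0,s_0)\in\mathbb H$. The substitution
$$(\zeta,s)\mapsto\bigl(\zeta-\zeta_0,\ s-s_0+2\operatorname{Im}(\bar\zeta_0\zeta)\bigr)$$
preserves $T$, so we may suppose that the point lies over the origin.

The Cauchy–Kovalevskaya theorem gives analytic functions $w'=G(\zeta,s)w+a(\zeta,s)$, defined for $(\zeta,s)$ near the origin, with $G$ invertible and $(T+\xi_0)w'=0$. To see this, solve the resulting linear system for $G$ and $a$, with $G=I$ and $a=0$ on the plane $\operatorname{Re}\zeta=0$. This affine change of the fiber coordinates preserves $\mathfrak g$.

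Let $\sigma_j$ run periodically through the four fields
$$\partial_{w'_1},\qquad \partial_{w'_2},\qquad w'_1\partial_{w'_2},\qquad w'_2\partial_{w'_1}.$$
For large $j$, choose nonzero smooth functions $\phi_j\ge0$ supported in $S_j$. If they decrease fast enough, then
$$\xi=\xi_0+\sum_j\phi_j\sigma_j$$
is smooth and as close to $\xi_0$ as we wish. In the coordinates $(\zeta,s,w')$ we have $Z=T+\sum_j\phi_j\sigma_j+\chi$, where $\chi$ is a combination of the $\partial_{\bar w'}$ with coefficients antiholomorphic in $w'$.

Suppose that $\xi\in\mathcal X(O,C)$. Then there is an invariant $C^1$ line field near the chosen point, holomorphic in $w'$. The list of four fields is symmetric in the two indices, so we may assume that the line field is spanned by $\partial_{w'_1}+u\,\partial_{w'_2}$. This vector field commutes with $\chi$. In the new coordinates, (6.1) therefore reads
$$Tu+\sum_j\phi_j\,Q_{\sigma_j}(u)=0.$$

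Fix $w'$ at its value at the chosen point. Lemma 6.4 gives $\int\phi_j\,Q_{\sigma_j}(u)=0$ for large $j$. Divide by $\int\phi_j$ and let $j\to\infty$ within a residue class modulo four. By continuity, $Q_\sigma(u)=0$ at the chosen point for each of the four fields $\sigma$. For $\sigma=\partial_{w'_2}$ and $\sigma=w'_1\partial_{w'_2}$ this says
$$\frac{\partial u}{\partial w'_2}=0,\qquad w'_1\,\frac{\partial u}{\partial w'_2}-1=0,$$
which is a contradiction. ∎

By Corollary 5.4, both the dimension eight and the corank two of this example are the smallest possible.

## References

[1] Bolsinov A.V., Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution, *Math. USSR-Izv.* **38** (1992), 69–90.

[2] Bolsinov A.V., Konyaev A.Yu., Matveev V.S., Nijenhuis geometry, *Adv. Math.* **394** (2022), 108001, arXiv:1903.04603.

[3] Falqui G., Pedroni M., Separation of variables for bi-Hamiltonian systems, *Math. Phys. Anal. Geom.* **6** (2003), 139–179.

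[4] Fassò F., Ratiu T., Compatibility of symplectic structures adapted to noncommutatively integrable systems, *J. Geom. Phys.* **27** (1998), 199–220.

[5] Gelfand I.M., Zakharevich I., Webs, Lenard schemes, and the local geometry of bi-Hamiltonian Toda and Lax structures, *Selecta Math. (N.S.)* **6** (2000), 131–183, arXiv:math/9903080.

[6] Jacobowitz H., Trèves F., Nonrealizable CR structures, *Invent. Math.* **66** (1982), 231–249.

[7] Jacobowitz H., Trèves F., Nowhere solvable homogeneous partial differential equations, *Bull. Amer. Math. Soc.* **8** (1983), 467–469.

[8] Kosmann-Schwarzbach Y., Magri F., Poisson–Nijenhuis structures, *Ann. Inst. H. Poincaré Phys. Théor.* **53** (1990), 35–81.

[9] Kozlov I.K., Local bi-integrability of bi-Hamiltonian systems via bi-Poisson reduction, arXiv:2410.20574.

[10] Kozlov I.K., Local bi-integrability of bi-Hamiltonian systems, Part II: Real smooth case, arXiv:2410.21642.

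[11] Lewy H., An example of a smooth linear partial differential equation without solution, *Ann. of Math.* **66** (1957), 155–158.

[12] Magri F., A simple model of the integrable Hamiltonian equation, *J. Math. Phys.* **19** (1978), 1156–1162.

[13] Magri F., Morosi C., A geometrical characterization of integrable Hamiltonian systems through the theory of Poisson–Nijenhuis manifolds, Quaderno S 19, Università di Milano, 1984.

[14] Nirenberg L., A complex Frobenius theorem, in *Seminars on Analytic Functions*, Vol. 1, Institute for Advanced Study, Princeton, 1957, 172–189.

[15] Nirenberg L., A certain problem of Hans Lewy, *Uspekhi Mat. Nauk* **29** (1974), no. 2, 241–251.

[16] Rawnsley J.H., Flat partial connections and holomorphic structures in $C^\infty$ vector bundles, *Proc. Amer. Math. Soc.* **73** (1979), 391–397.

[17] Santoprete M., On the relationship between two notions of compatibility for bi-Hamiltonian systems, *SIGMA* **11** (2015), 089, arXiv:1506.08675.

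[18] Thompson R.C., Pencils of complex and real symmetric and skew matrices, *Linear Algebra Appl.* **147** (1991), 323–371.

[19] Turiel F.-J., Structures bihamiltoniennes sur le fibré cotangent, *C. R. Acad. Sci. Paris Sér. I Math.* **315** (1992), 1085–1088.

[20] Turiel F.-J., Classification locale simultanée de deux formes symplectiques compatibles, *Manuscripta Math.* **82** (1994), 349–362.

[21] Turiel F.-J., The local product theorem for bihamiltonian structures, arXiv:1107.2243.
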